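# Finitely generated metabelian groups bi-interpretable with arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which finitely generated metabelian groups are bi-interpretable with the ring $\mathbb Z$. There are three obstructions: an infinite FC-centre, a virtual direct decomposition, and an infinitesimal obstruction coming from derivations of nonstandard arithmetic. When they are absent, the bi-interpretation can be taken strongly regular, and the elementarily equivalent groups are exactly the nonstandard versions of the group.

## 1. Introduction

Daniyarova and Myasnikov [DM] proved that $BS(1,k)$, $k>1$, is strongly regularly bi-interpretable with $\mathbb Z$, and deduced a description of all groups elementarily equivalent to it. Earlier, Khelif [Kh] had obtained bi-interpretability with parameters and had shown that it fails for $UT_3(\mathbb Z)$.

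The other known results also concern particular families. Kharlampovich and Miasnikov proved regular bi-interpretability for non-abelian free metabelian groups of finite rank [KM1], and bi-interpretability for $BS(1,k)$ with $k<-1$ [KM2]. Kharlampovich, Miasnikov and Osin [KMO] proved regular bi-interpretability for $\mathbb Z^m\wr\mathbb Z^n$.

Aschenbrenner, Khelif, Naziazeno and Scanlon [AKNS] classified the finitely generated commutative rings bi-interpretable with $\mathbb Z$. They asked which finitely generated metabelian groups have this property, and the problem is posed again in [KMS, §13.2]. We solve it.

### The criterion

The *FC-centre* of a group is the union of its finite conjugacy classes. A nontrivial group is *ICC* if its FC-centre is trivial.

Let $G$ be a finitely generated metabelian ICC group. Then $A=C_G(G')$ is abelian (Lemma 4), and $Q=G/A$ acts faithfully on it. Write $\bar g$ for the operator on $A$ induced by $g\in G$. Let $S$ be the $\mathbb Q$-subalgebra of $\operatorname{End}(A\otimes\mathbb Q)$ generated by $Q$.

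Call $g$ *unipotent* if $\bar g-1$ is nilpotent. Call it *small* if in addition $[g,G]$ has finite torsion-free rank. The small elements form a subgroup. Put
$$W=\operatorname{span}_{\mathbb Q}\{\log\bar g: g\text{ small}\}\subseteq S .$$

Suppose $0\ne\lambda\in S$ and $S_\lambda=S/\operatorname{Ann}(\lambda)$ is finite-dimensional. Let $\mathfrak t_\lambda\subseteq S_\lambda$ be the Lie algebra of the Zariski closure of the image of $Q$ in the unit group of $S_\lambda$. Call $\lambda$ a **tangent element** if
$$\lambda\,\mathfrak t_\lambda\subseteq W .$$

**Theorem.** *Let $G$ be an infinite finitely generated metabelian group with FC-centre $F$. The following are equivalent.*

1. *$G$ is bi-interpretable with $\mathbb Z$, with parameters.*
2. *$G$ is strongly regularly bi-interpretable with $\mathbb Z$ in the sense of [DM].*
3. *All of the following hold:*
   - *(a) $F$ is finite;*
   - *(b) $G/F$ has no finite-index subgroup $L_1\times L_2$ with $L_1,L_2$ nontrivial and normal in $G/F$;*
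   - *(c) $G/F$ has no tangent element.*

*In this case, let $G(M)$ be the group obtained by evaluating a computable multiplication table of $G$ in a ring $M\equiv\mathbb Z$. Then the groups elementarily equivalent to $G$ are exactly the $G(M)$, up to isomorphism, and $G(M)\cong G(M')$ if and only if $M\cong M'$.*

**Corollary.** *The equivalent conditions hold for:*

- *every finitely generated subgroup of the affine group $K\rtimes K^\times$ of any field $K$, unless it is virtually abelian;*
- *every wreath product $C\wr T$ of finitely generated abelian groups with $C\neq1$ and $T$ infinite;*
- *every finitely generated non-abelian rigid metabelian group.*

The corollary contains all the positive cases listed above, and its last item answers [KMS, Problem 4]. Condition (c) cannot be omitted. For $k\ge2$ and $n\geq1$, the group
$$G_n=\bigl(\mathbb Z[1/k][\varepsilon]/(\varepsilon^n)\bigr)\rtimes\langle k,\,1+\varepsilon\rangle$$
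satisfies (a) and (b), and it is bi-interpretable with $\mathbb Z$ exactly when $n\ne2$ (§7). Here $G_1=BS(1,k)$.

### Results used

Besides textbook algebra and model theory, we use the following.

- **Hall [Ha].** Finitely generated metabelian groups satisfy the maximal condition on normal subgroups and are residually finite. Hence they are Hopfian, are finitely presented as metabelian groups, and have solvable word problem.
- **[AKNS].** Every infinite finitely generated integral domain is bi-interpretable with $\mathbb Z$.
- **Huneke [Hu, Theorem 4.12].** If $N\subseteq B$ are finitely generated modules over a finitely generated commutative ring, there is $c$ with $I^nB\cap N\subseteq I^{n-c}N$ for all ideals $I$ and all $n\ge c$.
- **Brumer [Br].** If $p$-adic logarithms of algebraic $p$-adic units are linearly independent over $\mathbb Q$, they are linearly independent over $\overline{\mathbb Q}$.
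- **Additive combinatorics [TV].** Let $X,Y$ be finite nonempty subsets of an abelian group, and let $\kappa\geq2$.
  - If $x_1+x_2=x_3+x_4$ has at least $|X|^3/\kappa$ solutions in $X$, then some $B\subseteq X$ has $|B|\ge\kappa^{-O(1)}|X|$ and $|iB-jB|\le\kappa^{O(i+j)}|X|$ for all $i,j$ (Balog–Szemerédi–Gowers and Plünnecke–Ruzsa).
  - If $|X+Y|\le\kappa|Y|$, then at most $\kappa$ translates of $Y-Y$ cover $X$ (Ruzsa covering).

The congruence $(x^n-1)/(x-1)\equiv n \pmod{x-1}$ plays a role here as it does in [DM]. The idea of obstructing bi-interpretability by a nonstandard derivation comes from [AKNS]. We need a derivation with an additional integrality property, and construct it in §6.

## 2. Preliminaries

Throughout, $G$ is infinite, finitely generated and metabelian, and "definable" allows parameters. We put $[g,h]=ghg^{-1}h^{-1}$ and write abelian normal subgroups additively. For $a$ in such a subgroup,
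$$[gg',h]=[g,h]+g\cdot[g',h],\qquad [a,h]=(1-h)a. \tag{1}$$

### Internal sets

Fix a computable bijection $\eta:\mathbb Z\to G$. It gives a meaning to *arithmetical* relations on $G$ and on sets interpretable in $G$. Definable relations are arithmetical. So are normal subgroups, being normal closures of finite sets.

Let $\mathcal Z$ be a ring interpretable in $G$ and isomorphic to $\mathbb Z$. The isomorphism is given by recursion, so it is arithmetical. An interpretable set is *internal* to $\mathcal Z$ if it has a definable injection into $\mathcal Z$.

- **(I1)** Arithmetical relations between internal sets are definable.
- **(I2)** Finite sets are internal. So are finite products, definable subsets and definable images of internal sets.
- **(I3)** If an infinite set is internal to both $\mathcal Z$ and $\mathcal Z'$, these rings have the same internal sets.
- **(I4)** If $X$ is internal and a definable relation $\psi\subseteq Y\times X$ has pairwise distinct fibres $\psi_y$, then $Y$ is internal.
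- **(I5)** $G$ is bi-interpretable with $\mathbb Z$ if and only if it is internal to some $\mathcal Z$, if and only if all arithmetical relations on $G$ are definable.

The first three follow by coding, choosing least codes, and enumerating infinite definable subsets of $\mathcal Z$.

For (I4), take an arithmetical injection $f:Y\to\mathcal Z$. By (I1), the set $f(Y)$ and the relation $\{(f(y),x):\psi(y,x)\}$ are definable. Then $f(y)$ is definable as the unique element of $f(Y)$ with the same fibre as $y$.

For (I5), a bi-interpretation makes $G$ internal, and then (I1) applies. Conversely, if the ring operations transported to $G$ by $\eta$ are definable, they give a bi-interpretation.

### Regularity is automatic

A bi-interpretation is *regular* if its parameters may range over nonempty sets definable without parameters, with fixed formulas defining the two comparison isomorphisms. It is *strongly* regular if, for each choice of parameters, the coordinate maps can be chosen so that their two composites are these isomorphisms.

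**Proposition 1.** *Condition 1 of the Theorem implies condition 2 and the description of the models of $\operatorname{Th}(G)$.*

*Proof.* Fix a generating tuple $\mathbf g$, which can serve as the parameter in every definition. By (I5), some formula $w(x,\mathbf y,\mathbf g)$ defines $x\in\langle\mathbf y\rangle$. A tuple $\mathbf y$ generates $G$ if and only if, for every $\mathbf z$ such that $w(G,\mathbf y,\mathbf z)$ is a subgroup containing $\mathbf y$, that subgroup is $G$. This condition has no parameters. Add to it the finitely many relations on $\mathbf g$ that present $G$ as a metabelian group. Since $G$ is Hopfian, the resulting formula $\phi$ defines the $\operatorname{Aut}(G)$-orbit of $\mathbf g$.

Let $\Delta(\mathbb Z)$ be the group structure on $\mathbb Z$ transported by $\eta^{-1}$. Let $\Gamma(G,\mathbf g)$ be the ring structure on $G$ transported by $\eta$. For $\alpha\in\operatorname{Aut}(G)$, the ring $\Gamma(G,\alpha\mathbf g)$ is transported by $\alpha\eta$. Thus $\Delta(\Gamma(G,\alpha\mathbf g))$ is $G$ itself, and the first comparison isomorphism is the identity.

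If $\eta(\mathbf n)=\beta\mathbf g$ with $\beta\in\operatorname{Aut}(G)$, the isomorphism $\Gamma(\Delta(\mathbb Z),\mathbf n)\to\mathbb Z$ is $\eta^{-1}\beta^{-1}\eta$. It is computable uniformly in $\mathbf n$, so one formula defines it. This proves regularity.

For the parameter $\alpha\mathbf g$, choose the coordinate maps $\alpha\eta$ and $(\alpha\eta)^{-1}$. Then $\mathbf n=\eta^{-1}\mathbf g$ and $\beta=1$. Both composites and both comparison isomorphisms are the identity, which proves strong regularity.

The properties just established are first-order. If $H\equiv G$ and $H\models\phi(\mathbf h)$, then $M=\Gamma(H,\mathbf h)\equiv\mathbb Z$ and $H=\Delta(M)=G(M)$. Conversely, if $M\equiv\mathbb Z$, then $\Delta(M)\equiv G$, and $\Gamma(\Delta(M),\mathbf n)\cong M$ for every $\mathbf n$ satisfying $\phi$. ∎

### Reduction to ICC groups

**Lemma 2.** *$G'$ and all finite-index subgroups of $G$ are definable.*

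*Proof.* Let $g_1,\dots,g_r$ generate $G$. Then $\gamma_3G=\sum(1-g_i)G'$, and modulo $\gamma_3G$ every element of $G'$ has the form $\prod[x_i,g_i]$. So every element of $G'$ is a product of $2r$ commutators.

Let $H$ be normal of finite index $m$, and let $I\subseteq\mathbb Z[G/G']$ be the annihilator of $G'/(G'\cap H)$. Then $B=IG'\le H$ is definable and has finite index in $G'$. The centre of $G/B$ therefore has finite index. Its $m$-th powers form a definable finite-index subgroup contained in $H/B$. ∎

**Lemma 3.** *If $F_0\lhd G$ is finite, then $G$ is bi-interpretable with $\mathbb Z$ if and only if $G/F_0$ is.*

*Proof.* Choose a finite-index normal subgroup $H$ with $H\cap F_0=1$. The definable embedding $G\to G/F_0\times G/H$ shows that $G$ is internal if $G/F_0$ is.

By Lemma 2, the image of this embedding is definable in $G/F_0$. So $G$ and its projection to $G/F_0$ are interpretable in $G/F_0$. If all arithmetical relations are definable in $G$, the same therefore holds in $G/F_0$. ∎

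If the FC-centre $F$ is finite, then $G/F$ is ICC.

**Lemma 4.** *Let $G$ be ICC. Then $A=C_G(G')$ is abelian and definable, and is a finitely generated module over $R=\mathbb ZQ$ on which $Q$ acts faithfully. Call an element of $Q$ or $G$ **regular** if its operator $x$ has $x^n-1$ injective on $A$ for all $n\ge1$. The regular elements generate $Q$. For regular $t\in G$, the map*
$$\iota:G\to A\rtimes Q,\qquad g\mapsto([g,t],\bar g) \tag{2}$$
*is an embedding.*

*Proof.* Let $T$ be a finitely generated abelian group. Let $B$ be a finitely generated $\mathbb ZT$-module in which no nonzero element has a finite orbit. For each associated prime $P$ of $B$, the elements of $T$ of finite order modulo $P$ form a subgroup of infinite index. Finitely many such subgroups cannot cover $T$. For $t$ outside all of them, every $t^n-1$ is injective on $B$. For any $q\in T$, all but finitely many $qt^j$ also lie outside these subgroups.

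Apply this to $B=G'$ and $T=G/G'$. By (1), $g\mapsto[g,t]$ is a homomorphism $A\to G'$. It kills $A'$ and is injective on $G'$, so $A'=1$. Also $C_G(A)\le C_G(G')=A$. Finite generation follows from the maximal condition. Now apply the first paragraph to $B=A$, and use (1) to obtain (2). ∎

The torsion subgroup $A_{\rm tor}$ has finite exponent. The binomial theorem therefore gives:

**(U)** A unipotent operator on $A$ that is trivial on $A\otimes\mathbb Q$ has finite order.

### Lie algebras

Let $E$ be a finite-dimensional commutative $\mathbb Q$-algebra. A unit $x\in E$ has a Jordan decomposition $x=\exp(\nu)\sum\alpha_ie_i$, where $\nu\in E$ is nilpotent and the $e_i$ are the primitive idempotents of $E\otimes\overline{\mathbb Q}$. The Lie algebra $\mathfrak t_E(x)$ of the Zariski closure of $\langle x\rangle$ is given by
$$\mathfrak t_E(x)\otimes\overline{\mathbb Q}=\overline{\mathbb Q}\,\nu\oplus\Bigl\{\sum b_ie_i:\ \sum n_ib_i=0\text{ whenever }n_i\in\mathbb Z,\ \prod\alpha_i^{n_i}=1\Bigr\}. \tag{3}$$
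For a finitely generated group of units, the Lie algebra is the sum of those of its generators. Algebra homomorphisms map these Lie algebras onto those of the images.

**Lemma 5.** *Let $G$ be ICC, let $V\ne0$ be a finite-dimensional $S$-submodule of $A\otimes\mathbb Q$, and let $E$ be the image of $S$ in $\operatorname{End}V$. The Lie algebra of the Zariski closure of $Q$ in $E^\times$ generates the unit ideal of $E$. In particular, every tangent element lies in $WS$ and is nilpotent.*

*Proof.* Otherwise the Lie algebra lies in a maximal ideal $\mathfrak m$, so $Q$ has finite image in $E/\mathfrak m$. Some nonzero $v\in V$ is killed by $\mathfrak m$, and it has a finite orbit. If $e\geq 1$ kills $A_{\rm tor}$, then $eA$ embeds in $A\otimes\mathbb Q$ and contains a nonzero multiple of $v$. This contradicts ICC.

For a tangent element, take $V=\lambda(A\otimes\mathbb Q)$. Then $\lambda\in\lambda\mathfrak t_\lambda S\subseteq WS$. ∎

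## 3. Presenting finite fields by boundedly many trinomials

This lemma handles positive characteristic. Its covering argument follows the sum–product method of Katz–Tao and Bourgain–Katz–Tao; see [TV, §2.8].

**Lemma 6.** *There is an absolute constant $m$ with the following property. If $\mathbb F=\mathbb F_q$ has characteristic $p$ and $\alpha$ generates $\mathbb F^\times$, then the kernel of $\mathbb Z[T^{\pm1}]\to\mathbb F$, $T\mapsto\alpha$, is generated by $p$, $T^{q-1}-1$, and at most $m$ polynomials of the form $T^a+T^b-T^c$ or $T^a+T^b$.*

*Proof.* Put $N=q-1$. For $\beta\in\mathbb F^\times$, define $\varphi(\alpha^i)=\beta^i$ and $\varphi(0)=0$. Say that $(x,y)\in(\mathbb F^\times)^2$ *accepts* $\beta$ if $\varphi(x+y)=\varphi(x)+\varphi(y)$. This means that $\beta$ is a root of a polynomial of the stated form that depends only on $(x,y)$ and vanishes at $\alpha$.

If every pair accepts $\beta$, then $\varphi$ is a field automorphism and $\beta$ is Galois conjugate to $\alpha$. Since $T^N-1$ has distinct roots, all in $\mathbb F$, it suffices to find boundedly many pairs that together reject every other $\beta$.

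*Claim. For $\kappa\ge2$, the $\beta$ accepted by at least $N^2/\kappa$ pairs form at most $\kappa^{O(1)}$ Galois orbits.*

Fix such a $\beta$, of order $d$. Let $\Gamma=\{(x,\varphi(x)):x\ne0\}$, a multiplicative group in the ring $\mathbb F\times\mathbb F$. Accepting pairs have their sums in $\Gamma\cup\{0\}$. By Cauchy–Schwarz, $\Gamma$ has at least $N^3/(2\kappa^2)$ additive quadruples. Choose $B\subseteq\Gamma$ with $|B|\ge\kappa^{-O(1)}N$ and $|3B-2B|\le\kappa^{O(1)}N$. Put $H=B-B$. By Ruzsa covering, $\kappa^{O(1)}$ translates of $H$ cover $H+H$.

For $z\in\mathbb F\times\mathbb F$, let $c(z)$ be the least number of translates of $H$ that cover $zH$. Then
$$c(zz')\le c(z)c(z'),\qquad c(z\pm z')\le\kappa^{O(1)}c(z)c(z').$$
Let $U=\{g\in\Gamma:|B\cap gB|\ge|B|^2/(2N)\}$. Since $\sum_g|B\cap gB|=|B|^2$, we have $|U|\ge|B|/2$. For $g\in U$, the inclusion $gH+(B\cap gB)\subseteq g(2B-B)$ and Ruzsa covering give $c(g)\le\kappa^{O(1)}$. Hence $c(z)\le\kappa^{O(1)}$ for every value $z$ of a ring term of bounded length in elements of $U$.

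Suppose such a $z$ has exactly one zero coordinate. Writing $\pi_2$ for the second projection, we get
$$|B|^2d/N\le|B|\,|\pi_2B|\le|B+zB|\le c(z)|H+H|.$$
So $d\le\kappa^{O(1)}$. The same bound holds if $|U|^2\le q$, because then $N\le\kappa^{O(1)}$.

In the remaining case, let $U_1$ be the first projection of $U$. For $x\in\mathbb F$, the map $(s,s')\mapsto s+xs'$ is not injective on $U_1^2$. Hence $x=(s_1-s_2)/(s_3-s_4)$ with $s_i\in U_1$. Set
$$\theta(x)=\frac{\varphi(s_1)-\varphi(s_2)}{\varphi(s_3)-\varphi(s_4)} .$$
For terms of bounded length in $U$, the two coordinates vanish simultaneously. So the denominator is nonzero. Clearing denominators shows that $\theta$ is well defined, additive and multiplicative, and that it agrees with $\varphi$ on $U_1$. Thus $\theta$ is a field automorphism, and the character $\varphi/\theta$ has order at most $N/|U|\le\kappa^{O(1)}$.

In all cases $\beta$ is conjugate to $\zeta$ or $\zeta\alpha$, with $\zeta$ of order at most $\kappa^{O(1)}$. A field has at most $L^2$ elements of order at most $L$, so the claim follows.

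Only boundedly many orbits are accepted by at least half of the pairs. Reject each unwanted one by a pair of its own. Then choose $m'$ further pairs independently at random. The expected number of remaining orbits accepted by all of them is at most $\sum_{i\ge1}2^{C(i+1)}2^{-im'}$, with $C$ absolute. This is less than $1$ for a suitable absolute $m'$. ∎

## 4. A definable ring of scalars

In §§4–5, $G$ is ICC. Fix generators $x_1,\dots,x_r$ of $Q$ and a regular $t\in Q$. Put $\tilde A=A/A_{\rm tor}$.

Let $\Sigma_k\subseteq R$ be the set of values of ring terms of length at most $k$ whose inputs are elements of $Q$ or sums
$$[n]_x=1+x+\dots+x^{n-1}\qquad(x\text{ regular},\ n\ge0).$$
An ideal $I$ is *$k$-good* if it is generated by at most $k$ elements of $\Sigma_k$ and $\Sigma_k$ maps onto $R/I$.

If $I=(u_1,\dots,u_k)$ is $k$-good, then $I^e$ is $k'$-good, with $k'$ depending only on $k$ and $e$. To see this, write an element of $R$ as $s+\sum u_jf_j$ with $s\in\Sigma_k$, and iterate on the $f_j$.

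**Lemma 7.** *There is $k$ such that $\bigcap IA=0$, where $I$ runs over the $k$-good ideals. There is also $e$ such that $\bigcap\mathfrak m^e\tilde A=0$, where $\mathfrak m$ runs over the maximal ideals of the form $(p,x_1-n_1,\dots,x_r-n_r)$.*

*Proof.* We first show that each associated prime $P$ of $A$ is an intersection of $k$-good maximal ideals, for some $k$. Put $B=R/P$ and let $0\ne f\in B$.

*Characteristic zero.* The ring $B[1/f]$ maps to a number field, and a number field has infinitely many primes of degree one. So some maximal ideal $\mathfrak m=(p,x_i-n_i)\supseteq P$, with $n_i\geq 0$, avoids $f$. The element $x=t^{p-1}$ is regular, and $[n]_x\equiv n\pmod{x-1}$. Therefore
$$\mathfrak m=\bigl(x-1,\ [p]_x,\ x_1-[n_1]_x,\dots,x_r-[n_r]_x\bigr),$$
and the $[n]_x$ represent all residue classes.

*Characteristic $p$.* The element $t$ has infinite order in $B$, so it is transcendental. Extend it to a transcendence basis $t=t_1,\dots,t_s\in Q$, and put $C=\mathbb F_p[t_1,\dots,t_s]$. For some nonzero $h\in C$, the $C[1/h]$-module $B[1/h]$ is generated by $d$ elements. Here $h$ and $d$ do not depend on $f$.

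Choose $0\ne h'\in C\cap fB$. For a large power $q$ of $p$, there is a point of $\mathbb F_q^s$ at which $hh'\ne0$ and whose first coordinate generates $\mathbb F_q^\times$, because the number of such generators tends to infinity. A maximal ideal $\mathfrak m\supseteq P$ lying over this point avoids $f$. Its residue field has degree at most $d$ over $\mathbb F_q=\mathbb F_p(t)$.

In this residue field, every element of $\mathbb F_q(x_1,\dots,x_i)$ is a sum of at most $d$ monomials in $t,x_1,\dots,x_i$. The ideal $\mathfrak m$ is generated by the polynomials in $t$ from Lemma 6, together with lifts of the minimal polynomials of the $x_i$ over $\mathbb F_q(x_1,\dots,x_{i-1})$. Since $p$ and $d$ are fixed, $\mathfrak m$ is $k$-good with $k$ independent of $f$.

Now put $N_P=\{a\in A:Pa=0\}$. By Huneke's theorem, choose $e$ with $\mathfrak m^eA\cap N_P\subseteq\mathfrak mN_P$ for all $\mathfrak m$ and all associated $P$. Suppose the intersection of the $\mathfrak m^eA$, over the maximal ideals just constructed, is nonzero. It then contains an element $a$ whose annihilator is an associated prime $P$. Some homomorphism $N_P\to R/P$ is nonzero on $a$. Its value on $a$ lies in every $\mathfrak m/P$, a contradiction.

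The second assertion has the same proof, since the associated primes of $\tilde A$ all have residue characteristic zero. ∎

Let $\Lambda$ be the centre of $\operatorname{End}_R(A)$. It is a finitely generated $R$-module, and hence a finitely generated commutative ring containing $Q$.

**Proposition 8.**

1. *The ring $\Lambda$, its action on $A$, and the inclusion $Q\to\Lambda$ are interpretable in $G$.*
2. *If $Q$ is internal to $\mathcal Z$, then so is $G$.*
3. *If scalar multiplication $\mathcal Z\times\tilde A\to\tilde A$ is definable, then $\tilde A$ is internal to $\mathcal Z$.*

*Proof.* Consider the operators $q\in Q$ and the operators $(x-1)^{-1}(y-1)$, where $x,y\in Q$, $x-1$ is injective, and $(y-1)A\subseteq(x-1)A$. They commute with every $R$-endomorphism of $A$. Take $k$ from Lemma 7, and let $\mathcal D$ be the set of values of terms of length at most $k$ in these operators. It is a uniformly definable family, parametrised by a term from a finite list and a tuple from $Q$. It contains the image of $\Sigma_k$.

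Let $a_1,\dots,a_n$ generate the module $A$. Identify $\varphi\in\operatorname{End}_R(A)$ with the tuple $(b_i)=(\varphi a_i)$. These tuples form a definable set because $A$ is finitely presented. We claim that $\varphi(a)=b$ if and only if, for all $s_1,\dots,s_n,u_1,\dots,u_k\in\mathcal D$,
$$a-\sum s_ia_i\in\sum u_jA\quad\Longrightarrow\quad b-\sum s_ib_i\in\sum u_jA. \tag{4}$$
The condition is necessary because $\varphi$ commutes with $\mathcal D$. Conversely, for each $k$-good ideal $I=(u_j)$ we can choose the $s_i$ so that the premise holds. Then $b\equiv\varphi(a)\pmod{IA}$, and Lemma 7 gives $b=\varphi(a)$. So evaluation is definable, and hence so are composition and the centre. This proves part 1.

By Lemma 7, the premise of (4), viewed as a relation between $a$ and the parameters of the $s_i,u_j$, has distinct fibres for distinct $a$. If $Q$ is internal, then $A$ is internal by (I4), and $G$ is internal by (2).

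For part 3, apply the same separation argument to $\tilde A$, using the second assertion of Lemma 7. The operators are now terms of bounded length in $x_1,\dots,x_r$ and arbitrary integers, so they are parametrised by tuples from $\mathcal Z$. ∎

## 5. The conditions are sufficient

By Lemma 3 we may assume that $G$ is ICC and satisfies (b) and (c). Let $\mathfrak n$ be the nilradical of $\Lambda$. All ideals of $\Lambda$ are finitely generated, hence definable.

**Lemma 9.** *Under (b), $\Lambda/\mathfrak n$ is internal to a single copy $\mathcal Z$ of $\mathbb Z$.*

*Proof.* Since $\Lambda$ embeds in a power of $A$, no nonzero element of $\Lambda$ has a finite $Q$-orbit. So $Q$ has infinite image in $\Lambda/\mathfrak p$ for each minimal prime $\mathfrak p$. By [AKNS], $\Lambda/\mathfrak p$ is internal to some $\mathcal Z_{\mathfrak p}$. Call two minimal primes equivalent if their copies of $\mathbb Z$ have the same internal sets. It suffices to show that there is only one class.

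Suppose not. Let $\mathcal P_1$ be one class, and let $\mathcal P_2$ consist of the other minimal primes. Let $I_j$ be a high power of the product of the primes in $\mathcal P_j$, so that $I_1I_2=0$. By (I3), $\Lambda/(\mathfrak p+\mathfrak p')$ is finite for $\mathfrak p\in\mathcal P_1$ and $\mathfrak p'\in\mathcal P_2$. Hence $\Lambda/(I_1+I_2)$ is finite. The submodule $I_1A\cap I_2A$ is killed by $I_1+I_2$, so it is finite and therefore zero.

Consider the definable normal subgroups
$$C_j=\{g:\bar g\in1+I_j\},\qquad K_j=\{g\in C_j:[g,G]\subseteq I_jA\}.$$
Both $K_j$ have infinite index. Their intersection is central, hence trivial.

Say that an interpretable group has *type $j$* if it has a finite definable subnormal series in which each factor is internal to some $\mathcal Z_{\mathfrak p}$ with $\mathfrak p\in\mathcal P_j$. This property passes to definable subgroups, quotients and extensions.

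Let $J$ run through the partial products of the primes forming $I_j$, with $\mathfrak p$ the next factor. The modules $JA/\mathfrak pJA$ and $J/\mathfrak pJ$ are definable images of powers of $\Lambda/\mathfrak p$. So $A/I_jA$ has type $j$. So does $(\Lambda/I_j)^\times$, since the factors of its congruence filtration inject into the $J/\mathfrak pJ$ by $u\mapsto u-1$.

The group $G/C_j$ embeds in $(\Lambda/I_j)^\times$. By (1), commutation with the generators of $G$ embeds $C_j/K_j$ in a power of $A/I_jA$. Thus $G/K_j$ has type $j$, and $G/K_1K_2$ has both types.

A group of both types is finite. Indeed, an infinite factor of its first series would have type 2, and so would have an infinite section internal to two inequivalent copies of $\mathbb Z$, contrary to (I3).

So $K_1\times K_2$ has finite index. Both factors are nontrivial, since both have infinite index. This contradicts (b). ∎

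The next lemma is where (c) enters. Write $\Lambda_{\mathbb Q}=\Lambda\otimes\mathbb Q$, so that $S\subseteq\Lambda_{\mathbb Q}\subseteq\operatorname{End}(A\otimes\mathbb Q)$.

**Lemma 10.** *Let $\mu\in\Lambda$. Suppose that for every $x\in G$ there is a unipotent $g\in C_G(x)$ with*
$$\bar g\equiv1+\mu(\bar x-1)\pmod{(\bar x-1)^2\Lambda}. \tag{5}$$
*Then the image of $\mu$ in $\Lambda_{\mathbb Q}$ is zero or a tangent element.*

*Proof.* Assume the image is nonzero. Let $x\in G$ be regular. Since $[x^n,g]=[n]_{\bar x}[x,g]$, we have $C_G(x^n)=C_G(x)$ for $n\ge1$. Let $W_x\subseteq S$ be the span of the $\log\bar g$ for unipotent $g\in C_G(x)$. It is finite-dimensional because $Q$ is finitely generated.

*Step 1. If $E=\Lambda_{\mathbb Q}/J$ is finite-dimensional, then $\mu\,\mathfrak t_E(\bar x)$ lies in the image of $W_x$.*

Let $\ell$ be a rational linear form on $E$ that kills the image of $W_x$, and put $\ell'(s)=\ell(\mu s)$. For all large primes $p$, the $\mathbb Z_p$-span $O$ of the image of $\Lambda$ is an order in $E\otimes\mathbb Q_p$. Choose $N\geq1$ with $\bar x^N\in1+pO$, and put $L=\log\bar x^N$.

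For $k\ge1$ we have $\bar x^{Np^k}\equiv1+p^kL\pmod{p^{2k}O}$. Applying (5) to $x^{Np^k}$ gives a unipotent $g_k\in C_G(x)$ with
$$\log\bar g_k\equiv p^k\mu L\pmod{p^{2k}O}.$$
Hence $\ell'(L)\in p^k\ell(O)$ for all $k$, so $\ell'(L)=0$. In the notation of (3), after embedding $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$, this says
$$\ell'(\nu)+\sum\ell'(e_i)\log_p\alpha_i=0 .$$

For large $p$, the $\ell'(e_i)$ are $p$-integral and the $\alpha_i$ are units in an unramified extension of $\mathbb Q_p$, so $|\log_p\alpha_i|_p<1$. The rational number $\ell'(\nu)$ is thus divisible by all large primes, and is zero.

By Brumer's theorem, the vector $(\ell'(e_i))$ is then a $\overline{\mathbb Q}$-linear combination of integer vectors $(n_i)$ for which $\prod\alpha_i^{n_i}$ is a root of unity. By (3), $\ell'$ kills $\mathfrak t_E(\bar x)$.

*Step 2. The algebra $E_0=\Lambda_{\mathbb Q}/\operatorname{Ann}\mu$ is finite-dimensional.*

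For $J$ of finite codimension, let $\nu_J$ be the logarithm of the unipotent part of $\bar x$ modulo $J$. These elements are compatible as $J$ varies. Every ideal of $\Lambda_{\mathbb Q}$ is an intersection of ideals of finite codimension. In particular $J\cap W_x=0$ for all sufficiently small $J$.

Step 1 therefore gives a single $w\in W_x$ with $\mu\nu_J\equiv w\pmod J$ for every $J$. Then $w\in\bigcap_J(\mu\Lambda_{\mathbb Q}+J)=\mu\Lambda_{\mathbb Q}$, say $w=\mu s$.

Let $P\supseteq\operatorname{Ann}\mu$ be prime, and let $\mathfrak m\supseteq P$ be maximal. By Artin–Rees, for each $n$ there is $n'\geq n$ with $\mu\Lambda_{\mathbb Q}\cap\mathfrak m^{n'}\subseteq\mu\mathfrak m^n$. Taking $J=\mathfrak m^{n'}$ above gives
$$s\equiv\nu_{P+\mathfrak m^n}\pmod{P+\mathfrak m^n}.$$
The case $n=1$ shows that $s$ lies in every maximal ideal containing $P$, so $s\in P$. Thus $\bar x$ is semisimple modulo every $P+\mathfrak m^n$. If $f$ is its minimal polynomial over $\mathbb Q$ modulo $\mathfrak m$, then $f(\bar x)\in\bigcap_n(P+\mathfrak m^n)=P$.

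So all regular elements are algebraic modulo $P$. They generate $Q$, and $\Lambda$ is finite over $R$. Hence $\Lambda_{\mathbb Q}/P$ is finite-dimensional for every such $P$, and so is $E_0$.

*Step 3. The element $\mu$ is tangent.*

Choose $J\subseteq\operatorname{Ann}\mu$ of finite codimension that meets the finite-dimensional space $\mu\Lambda_{\mathbb Q}+W_x$ trivially. Step 1 gives $\mu\,\mathfrak t_{E_0}(\bar x)\subseteq W_x$.

Each element of $\mu\,\mathfrak t_{E_0}(\bar x)$ therefore has a positive multiple of the form $\log\bar g$, with $g\in C_G(x)$ unipotent. Then $\bar g-1\in\mu\Lambda_{\mathbb Q}$, so $(\bar g-1)A$ has finite torsion-free rank. Applying (1) to $xg=gx$ gives
$$(\bar x-1)[g,h]=(\bar g-1)[x,h]\qquad(h\in G).$$
Since $\bar x-1$ is injective, $g$ is small.

Summing over regular generators gives $\mu\mathfrak t\subseteq W$, where $\mathfrak t$ is the Lie algebra of the Zariski closure of $Q$ in $E_0^\times$. Lemma 5, with $V=\mu(A\otimes\mathbb Q)$, gives $\mu\in\mu\mathfrak tS\subseteq S$. Now $S_\mu\subseteq E_0$ and $\mathfrak t=\mathfrak t_\mu$, so $\mu$ is tangent. ∎

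**Proof that condition 3 implies condition 1.** Take $\mathcal Z$ from Lemma 9, and identify its elements with integers. For $z\in\mathcal Z$ and $\lambda\in\Lambda$, let $C(z,\lambda)$ be the statement
$$\forall x\in G\ \exists y\in C_G(x):\quad \bar y\equiv\bar x^{\,z}\ (\mathrm{mod}\ \mathfrak n),\qquad \bar y\equiv1+\lambda(\bar x-1)\ (\mathrm{mod}\ (\bar x-1)^2\Lambda).$$
The first congruence is an arithmetical relation between internal sets, so $C$ is definable. Taking $y=x^z$ shows that $C(z,z\cdot1)$ holds.

If $C(z,\lambda)$ holds, then $g=yx^{-z}$ satisfies the hypothesis of Lemma 10 for $\mu=\lambda-z$. By (c), $\lambda-z$ is additively torsion. So $\lambda$ acts on $\tilde A$ as multiplication by $z$. Scalar multiplication $\mathcal Z\times\tilde A\to\tilde A$ is therefore definable, and $\tilde A$ is internal by Proposition 8(3).

A module automorphism of $\tilde A$ is determined by the images of finitely many generators. So the image of $Q$ in $(\Lambda/\mathfrak n)^\times\times\operatorname{Aut}_R(\tilde A)$ is internal. By (U), the kernel is finite. Choose $m$ such that the subgroup $Q^m$ of $m$-th powers is torsion-free. Then $Q$ embeds definably in the product of this image with the finite group $Q/Q^m$. So $Q$ is internal, and Proposition 8(2) and (I5) finish the proof. ∎

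## 6. The conditions are necessary

Equip $\mathbb Z$ with all its relations. In an elementary extension $M$, each countable structure $X$ then has an extension $X^*$, and first-order statements transfer.

**Lemma 11.** *Suppose $G$ is bi-interpretable with $\mathbb Z$ and $N\lhd G$ has infinite index. An automorphism $\sigma$ of $G^*$ that fixes $G$ pointwise and satisfies $\sigma(g)\in gN^*$ for all $g$ is the identity.*

*Proof.* There is an arithmetical surjection $f:G\to G$ that is constant on cosets of $N$. By (I5) it is definable over $G$. Hence $\sigma(f(g))=f(\sigma g)=f(g)$ for all $g\in G^*$. ∎

Assume from now on that $G$ is bi-interpretable with $\mathbb Z$.

### Condition (a)

A finitely generated virtually abelian group is interpretable in the decidable structure $(\mathbb Z,+,1)$. So $G$ is not virtually abelian, and $G/G'$ is infinite.

Suppose $F$ is infinite. By the maximal condition, $F$ is generated by finitely many finite conjugacy classes. So $C_G(F)$ has finite index, and $Z(F)$ is infinite and finitely generated. We can therefore choose a normal subgroup $N\cong\mathbb Z^d$, $d\ge1$, on which $G$ acts through a finite group and rationally irreducibly.

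We construct a cocycle $c_0:G\to N$ with infinite image. If $N$ is central, take a nonzero homomorphism. Otherwise replace $N$ by $[N,G]\le G'$. Its annihilator $P$ in $R_0=\mathbb Z[G/G']$ is prime, and $N\otimes\mathbb Q\cong\operatorname{Frac}(R_0/P)$. Since $G'_P\ne0$, Nakayama's lemma gives a nonzero module homomorphism $G'\to N\otimes\mathbb Q$. A multiple $f$ of it takes values in $N$. Choose $t$ acting nontrivially on $N$, and put $c_0(g)=f([g,t])$. By (1) this is a cocycle, and on $G'$ it equals $(1-t)f\neq0$.

Take $M$ to be $\aleph_1$-saturated. Some value of $c_0$ on $G^*$ has a nonstandard coordinate $\xi$. Choose $v\in M$ divisible by all standard positive integers, with $1,\xi,v$ linearly independent over $\mathbb Q$. There is an additive map $h:M\to\mathbb Qv\subseteq M$ with $h(1)=h(v)=0$ and $h(\xi)=v$.

Acting coordinatewise on $N^*=M^d$, the map $h$ commutes with standard integer matrices, and $h^2=0$. So $c=h\circ c_0$ is a nonzero cocycle on $G^*$ that vanishes on $G$. Moreover $c\circ c=0$, because $c_0|_N$ is given by an integer matrix. Thus $g\mapsto c(g)g$ is an automorphism, with inverse $g\mapsto c(g)^{-1}g$. This contradicts Lemma 11.

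By Lemma 3 we may now assume that $G$ is ICC.

### Condition (b)

Suppose $L_1\times L_2$ violates (b). Both $L_i$ are infinite, and $G$ is the fibre product of $G/L_1$ and $G/L_2$ over a finite group. So $G$ and its two projections are definable in the disjoint union of these two groups, each expanded by finitely many unary predicates.

By Feferman–Vaught, every subset of $G/L_1\times G/L_2$ definable in that structure is a finite union of rectangles. The graph of an arithmetical bijection between these infinite sets is not such a union, but it is definable by (I5). This is a contradiction.

### A logarithmically integral derivation

For $M\succeq\mathbb Z$, let $K=\operatorname{Frac}M$. Let $\overline M$ be the integral closure of $M$ in an algebraic closure $\overline K$. Put $\mathfrak d=\bigcap_n n\overline M$, where $n$ runs over the standard positive integers. Since $M$ is a Bézout domain, $\overline M\otimes\mathbb Q$ is a Prüfer domain, and $\mathfrak d$ is an ideal of it.

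**Proposition 12.** *There are $M$ and a nonzero derivation $D$ of $K$ whose extension to $\overline K$ satisfies $Dx\in x\mathfrak d$ for all $x$.*

*Proof.* Take a chain $M_0\prec M_1\prec\cdots$ in which $M_0$ is nonstandard and $M_{n+1}$ is $|M_n|^+$-saturated. Let $K_n=\operatorname{Frac}M_n$.

Fix $n$, let $B=\overline{M_{n+1}}\otimes\mathbb Q$, and let $\mathfrak d$ be the corresponding ideal. For a subfield $L\subseteq K_n$, call a derivation $D:L\to K_{n+1}$ *admissible* if $Dy\in y\mathfrak d$ for all $y\in\overline L$. We show that an admissible derivation extends admissibly to $L(x)$ for each $x\in K_n$. Only transcendental $x$ requires proof.

*Choosing $Dx$.* We want $v\in K_{n+1}$ with
$$v-Da\in(x-a)\mathfrak d\qquad(a\in\overline L). \tag{6}$$
Take a finite Galois-stable set $\{a_i\}\subseteq\overline L$, and put $c_i=x-a_i$. The fractional ideal generated by the $c_i^{-1}$ is invertible. So there are $w_i\in\bigcap_jc_jB$ with $\sum w_i/c_i=1$. For $v=\sum(w_i/c_i)Da_i$ we get
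$$v-Da_j=\sum_i\frac{w_i}{c_i}D(a_i-a_j)\in\sum_i\frac{w_i}{c_i}(c_j-c_i)\mathfrak d\subseteq c_j\mathfrak d .$$
The conjugates of $v$ over $K_{n+1}$ satisfy the same conditions. So does their average, which lies in $K_{n+1}$.

For $v\in K_{n+1}$, these conditions say that $\prod_i\bigl(T-\frac{v-Da_i}{m c_i}\bigr)$ has coefficients in $M_{n+1}$ for every standard $m\geq1$. Thus (6) is a finitely satisfiable set of at most $|M_n|$ formulas, and saturation gives a solution $v$. Put $Dx=v$. Factoring rational functions shows that $Dy\in y\mathfrak d$ on $\overline L(x)$.

*Passing to the algebraic closure.* This step is a version of a known property of monotone derivations on valued fields. We give a direct proof.

It suffices to work in each localisation $V$ of $B$ at a maximal ideal. This is a valuation ring containing $\mathbb Q$. Write $|\cdot|$ for its valuation, multiplicatively, and put $\mathfrak e=\mathfrak dV$. Let $k$ be an algebraic extension of $\overline L(x)$ that is maximal subject to $Dy\in y\mathfrak e$ for all $y\in k$.

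Suppose $k$ is not algebraically closed. Take $y$ of least degree $m>1$ over $k$, with minimal polynomial $f$. All polynomials of degree less than $m$ split over $k$. To contradict maximality, it is therefore enough to prove $D(y-a)\in(y-a)\mathfrak e$ for each $a\in k$.

Among $a$ and the roots of $f'$, let $b$ be closest to $y$. Put $z=y-b$ and $g(T)=f(T+b)=\sum g_iT^i$. Every root $\beta$ of $g'$ satisfies $|z-\beta|\ge|z|$, so $|z-\beta|=\max(|z|,|\beta|)$. Gauss's lemma, and then $g(z)=0$, give
$$|zg'(z)|=\max_{i\ge1}|g_iz^i|\ge|g_0| .$$
Therefore $Dz=-\sum(Dg_i)z^i/g'(z)\in z\mathfrak e$. Since $|z|$ and $|b-a|$ are at most $|y-a|$, we obtain $D(y-a)=Dz+D(b-a)\in(y-a)\mathfrak e$.

*The construction.* Start with $n=0$, $L=\mathbb Q$ and a nonstandard $x\in M_0$. In (6) we may take a nonzero $v\in M_1$ divisible by all nonzero elements of $M_0$. Extend by Zorn's lemma to $K_0\to K_1$, then to $K_1\to K_2$, and so on. The union is the required derivation. ∎

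Fix these $M$ and $D$, and put $\mathfrak d_0=\mathfrak d\cap K=\bigcap_n nM$. Then $DM\subseteq\mathfrak d_0$. For a finite-dimensional rational vector space $V$, let $D$ act on $V^*=V\otimes K$ through the second factor.

Let $T$ be a finitely generated group of units in a finite-dimensional commutative $\mathbb Q$-algebra, and let $\mathfrak t$ be the Lie algebra of its Zariski closure. Then
$$q^{-1}Dq\in\mathfrak t\otimes\mathfrak d_0\qquad(q\in T^*). \tag{7}$$
Indeed, $q\mapsto q^{-1}Dq$ is a homomorphism, so we may take $q=x^n$ with $x\in T$ and $n\in M$. By transfer, $x^n=\exp(n\nu)\sum\alpha_i^ne_i$, with the $\alpha_i^n$ in a finite extension of $K$. Hence
$$q^{-1}Dq=(Dn)\nu+\sum_i\frac{D(\alpha_i^n)}{\alpha_i^n}\,e_i .$$
The coefficients lie in the $\overline{\mathbb Q}$-vector space $\mathfrak d$ and satisfy the relations in (3). The whole expression is rational over $K$, which gives (7).

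### Condition (c)

Suppose $\lambda$ is a tangent element. It is nilpotent by Lemma 5. The image of $W$ in $S_\lambda$ lies in $\mathfrak t_\lambda$, so $\lambda W\subseteq W$. Hence every nonzero power of $\lambda$ is tangent, and we may assume $\lambda^2=0$.

After multiplying by an integer, we may represent $\lambda$ by an element of $R$ such that $V_0=\lambda A$ is torsion-free. Then $V_0\neq0$ has finite rank and $\lambda V_0=0$. The algebra $S_\lambda$ acts on $V=V_0\otimes\mathbb Q$. Fix a regular $t\in G$, and use the embedding $\iota$ of (2).

*Step 1. There are $r_1,\dots,r_d\in R$ that map to a basis of $\mathfrak t_\lambda$, and an integer $m\geq1$, such that*
$$\Bigl(v,\ 1+\lambda\sum n_jr_j\Bigr)\in\iota(G)\qquad(v\in mV_0,\ n_j\in\mathbb Z). \tag{8}$$

Let $\tau\in\mathfrak t_\lambda$. Some positive multiple of $\tau$ lifts to an $r\in R$ with $\lambda r=\log\bar g$ in $S$ for a small $g$. By (U), $\bar g(1-\lambda r)$ has finite order. Replacing $(g,r)$ by a suitable $(g^n,nr)$, we get $\bar g=1+\lambda r$ on $A$.

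The operator $1-\bar t$ is injective on the module $[g,G]$, which has finite torsion-free rank. So $e[g,t]\in(1-\bar t)A$ for some $e\ge1$. By (1),
$$[g^{2e},t]=\bigl(2e+e(2e-1)\lambda r\bigr)[g,t]=(1-\bar t)b$$
for some $b\in A$. Thus $\iota(b^{-1}g^{2e})=(0,1+2e\lambda r)$. Doing this for a basis of $\mathfrak t_\lambda$ gives the $r_j$.

Finally, $\iota(A)=(1-\bar t)A$. The module $V_0/(1-\bar t)V_0$ is finitely generated and additively torsion, so it has finite exponent $m$. This proves (8).

For $q\in Q^*$, use (7) to write the logarithmic derivative of its image in $S_\lambda^*$ as the image of
$$\rho(q)=\sum n_jr_j\in mR^*,\qquad n_j\in\mathfrak d_0 .$$
Then $\rho(qq')=\rho(q)+\rho(q')$, and
$$D(qv)=qDv+\rho(q)qv\qquad(v\in V^*). \tag{9}$$

*Step 2. We have $D(V_0^*)\subseteq mV_0^*$.*

Let $v_1,\dots,v_s$ generate the module $V_0$, and put $X=\{qv_i:q\in Q,\ i\le s\}$. A finite subset of $X$ generates a full lattice $L\subseteq V$, and $V_0\subseteq L[1/k]$ for some $k$.

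Finite subgroups of $L[1/k]/L$ have Frattini quotients of bounded order. So any generating set of such a subgroup contains a generating set of bounded size. It follows that every element of $V_0$ is an integer combination of boundedly many elements of $X$.

By transfer, every element of $V_0^*$ is a finite sum of elements $nqv_i$, with $n\in M$ and $q\in Q^*$. By (9),
$$D(nqv_i)=(Dn)qv_i+n\rho(q)qv_i\in mV_0^* .$$

*Step 3. The automorphism.* On $A^*\rtimes Q^*$, define
$$\sigma(a,q)=\bigl(a+D(\lambda a),\ (1+\lambda\rho(q))q\bigr).$$
Steps 1 and 2 show that this is well defined. It is a homomorphism by (9), the additivity of $\rho$, and $\lambda V_0^*=0$. It changes neither $\lambda a$ nor the image of $q$ in $S_\lambda^*$. So the same construction with $-D$ gives its inverse. Moreover,
$$\sigma(a,q)\,(a,q)^{-1}=\bigl(D(\lambda a)-\rho(q)\lambda a,\ 1+\lambda\rho(q)\bigr)\in\iota(G)^*$$
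by the transfer of (8). The same holds for $\sigma^{-1}$. Hence $\sigma$ restricts to an automorphism of $\iota(G)^*\cong G^*$.

This automorphism fixes $G$ pointwise. It is trivial modulo $N^*$, where $N=\ker(G\to S_\lambda^\times)$. The subgroup $N$ has infinite index, because it centralises $V_0$ and $G$ is ICC.

Choose $a\in(1-\bar t)A$ with $\lambda a\ne0$, and $n\in M$ with $Dn\ne0$. Then $\sigma$ moves $(na,1)$. This contradicts Lemma 11, so (c) holds.

Thus condition 1 implies condition 3. Together with §5 and Proposition 1, this proves the Theorem, since condition 2 trivially implies condition 1. ∎

## 7. The corollary and the examples

Every group in the Corollary has a self-centralising abelian normal subgroup $B$ such that $G/B$ is infinite abelian and each nonzero element of $B$ has finite stabiliser in $G/B$. In the first two cases, take the translations and the base group. A non-abelian rigid metabelian group has, by definition, an abelian normal subgroup $B$ with $G/B$ torsion-free abelian and $B$ torsion-free over $\mathbb Z[G/B]$, and this $B$ has the required properties.

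Every nontrivial normal subgroup of $G$ meets $B$ nontrivially, so $G$ is ICC. If two nontrivial normal subgroups commute, each has finite image in $G/B$. This gives (b).

We have $B\le A$. A unipotent element fixes a nonzero element of $B$, so it has a power in $B$. Hence $W=0$, and Lemma 5 gives (c). This proves the Corollary.

For $G_n$, the subgroup $A$ is the base ring. Every nontrivial normal subgroup meets it in a nonzero ideal, and any two nonzero ideals intersect nontrivially. So $G_n$ is ICC and satisfies (b).

Put $l=\log(1+\varepsilon)$. Then $S=\mathbb Q[\varepsilon]/(\varepsilon^n)$, $W=\mathbb Ql$, and $\mathfrak t_\lambda$ is the image of $\mathbb Q+\mathbb Ql$. A tangent element is therefore a nonzero $\lambda\in\mathbb Ql$ with $\lambda l\in\mathbb Ql$. One exists exactly when $l\ne0=l^2$, that is, when $n=2$.
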